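\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\cC}{\mathscr C}
\newcommand{\cCexp}{\mathscr C^{\mathrm{exp}}}
\newcommand{\cE}{\mathscr E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\Loc}{\mathrm{Loc}^0}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\cross}{cross}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\title[A short proof of stability under integration]{A short proof of stability under integration for functions of motivic exponential class, uniform in all $p$-adic fields}
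\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluckers and Halupczok proved that functions of motivic exponential class are stable under integration, uniformly in all non-archimedean local fields of characteristic zero. We give a short proof of this theorem. The only model theoretic result we quote is the classical elimination of valued field quantifiers. Sums over the value group are computed by one linear recurrence. Integrals over the valued field are computed by averaging the roots of one polynomial, and a change in the order of integration takes the place of the Jacobian property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The study of classes of $p$-adic functions which are stable under integration goes back to Denef \cite{De84}, \cite{De85}. Uniformity in the field was first obtained for large residue characteristic, and for small residue characteristic under a bound on the ramification; see \cite{Pas1}, \cite{Pas2}, \cite{CLbounded}. Additive characters were brought in by Cluckers and Loeser \cite{CLexp}, and Cluckers, Gordon and Halupczok \cite{CGH} treated integrable sums whose separate terms need not be integrable. Cluckers and Halupczok then proved stability under integration in all finite extensions of all the fields $\QQ_p$ at once \cite[Theorem 4.1.1]{CH}. A recent survey is \cite{Survey}.

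\subsection{}
We give a new proof of that theorem, stated below as Theorem \ref{main}. The proof in \cite{CH} starts from the elimination of valued field quantifiers due to Basarab \cite{Bas}. It goes on to eliminate value group quantifiers, and deduces a weak orthogonality theorem and a reparameterization theorem. It then applies Presburger rectilinearization \cite{CPres} and the cell decomposition with Jacobian property of \cite{CLip}. We keep Basarab's theorem and quote none of the others. Not even quantifier elimination for Presburger arithmetic is needed.

\subsection{}
To sum a function $f$ over the value group, we do not cut its domain into cells. We show that a difference operator with constant coefficients annihilates $f$ outside a bounded number of intervals $[a,a+\ord N]$. Summation by parts then gives the sum of $f$ as a finite weighted sum over these intervals, and they embed in a residue ring. The resulting formula, (\ref{formula}), involves only values of $f$ itself. So convergent and divergent terms of $f$ never have to be separated.

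\subsection{}
In the valued field, a point $t$ is given as its center the mean of those roots of a suitable polynomial which are nearest to $t$. This suffices to integrate $G(t)$ and $G(t)\psi(t)$ when $G$ does not involve the character $\psi$. An arbitrary phase $h$ is reduced to the phase $t$ by the identity
\[
\psi(h)=q\int_{h+\cM}\psi(t)\,dt
\]
and Fubini's theorem. No definable function is ever differentiated.

\subsection{}
Several ideas are borrowed. The observation that the residue rings see only the segments $[0,\ord n]$ of the value group is the basis of \cite[Section 5]{CH}. Parts (1) and (2) of our Proposition \ref{shift} are close to Corollaries 5.2.4 and 5.2.5 there. We derive them from a back-and-forth argument in the manner of Cooper's test points \cite{Cooper}. Proposition \ref{center} is a weak form of the cell decompositions of \cite{Cohen}, \cite{De84}, \cite{Pas2}, \cite{Flen}. Averaging conjugates, and splitting a finite set around its mean, are standard devices; compare \cite{HK}, \cite{CHR}. Writing an oscillatory integral as the Fourier transform of a direct image measure is classical, see \cite{Igusa} and \cite[Section 3]{CDecay}. Working with the phase modulo the maximal ideal appears in \cite{HK} and \cite{CCL}. Our contribution is the summation formula and the way these devices are combined.

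\subsection{}
Sections \ref{sec:def} and \ref{sec:fun} fix the setting, which is that of \cite{CH}, and Section \ref{sec:int} proves the theorem. The two facts about definable sets on which it rests, Propositions \ref{shift} and \ref{center}, are proved in Section \ref{sec:one}. The further results of \cite{CH}, such as those on loci and on analytic expansions of the language, are not treated here.

\section{Definable sets in $p$-adic fields}\label{sec:def}

\subsection{Residue rings and the language}
Let $\Loc$ be the collection of all finite extensions $K$ of $\QQ_p$, for all primes $p$, each with a chosen uniformizer $\varpi$. We write $\cO$ for the valuation ring, $\cM$ for its maximal ideal, $q=\#(\cO/\cM)$, and $|u|=q^{-\ord u}$, where $\ord\varpi=1$. For an integer $n\ge1$ put $\RF_n=\cO/n\cM$, a ring with $q^{1+\ord n}$ elements. Let $\res_n:\cO\to\RF_n$ be the reduction map. Put $\ac_n(u)=\res_n(u\varpi^{-\ord u})$ for $u\ne0$, and $\ac_n(0)=0$.

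The generalized Denef--Pas language has a sort $\VF$ for $K$, the sorts $\RF_n$, and a sort for $\ZZ\cup\{+\infty\}$. Its symbols are the ring operations on $\VF$ and on each $\RF_n$, the ordered group structure and $+\infty$, and the maps $\ord$ and $\ac_n$.

\subsection{Definable sets}
We write $\VG$ for $\ZZ$, and call a finite product of sorts $\RF_n$ a \emph{residue space}. A \emph{definable set} is a family $X=(X_K)_{K\in\Loc}$ of subsets of $\VF^a\times R\times\VG^b$, with $R$ a residue space, given by one formula without parameters. A function is definable if its graph is. Fibers are denoted by subscripts.

We drop $K$ from the notation. Every assertion is meant for all $K\in\Loc$, and ``boundedly many'' refers to a bound independent of $K$ and of the parameter $x\in X$.

The maps $\res_n$ are definable, since $\res_n(u)=\ac_n(u)$ for units and $\res_n(u)=\ac_n(1+u)-1$ on $\cM$. So are the projections $\res_{m,n}:\RF_m\to\RF_n$ for $n\mid m$. Define $\cross_n:\VG\to\RF_n$ by $\cross_n(\gamma)=\res_n(\varpi^\gamma)$ for $\gamma\ge0$, and $\cross_n(\gamma)=0$ for $\gamma<0$. This map is definable, because $\varpi^\gamma$ may be replaced by any $u$ with $\ord u=\gamma$ and $\ac_n(u)=1$. It is injective and nowhere zero on $[0,\ord n]$, and zero elsewhere.

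Put $\rv_n(u)=(\ord u,\ac_n(u))\in\VG\times\RF_n$ for $u\neq0$, and $\rv_n(0)=(0,0)$. For $u\ne0$ we have
\begin{equation}\label{rv}
\rv_n(u')=\rv_n(u)\quad\Longleftrightarrow\quad |u'-u|<|nu|.
\end{equation}

\subsection{Thin sets}
\begin{defn}
Let $X$ be definable. A family of subsets $A\subset X\times\VG$ is \emph{thin} if there are integers $r,N\ge1$ such that every fiber $A_x$ is covered by $r$ intervals of the form $[a,a+\ord N]$ with $a\in\ZZ$.
\end{defn}

Subsets and finite unions of thin sets are thin. Put
\[
L_n=n(1+\ord n),
\]
and write $O(L_n)$ for a quantity bounded in absolute value by a multiple of $L_n$ with constant independent of $K$ and $x$. If, for some fixed $n$, each $A_x$ is covered by boundedly many real intervals of length $O(L_n)$, then $A$ is thin, with $N=n$.

\section{The classes $\cC$ and $\cCexp$}\label{sec:fun}

\subsection{Terms}
Let $\bA=\ZZ[q,q^{-1},(1-q^{-i})^{-1}:i\ge1]$. Note that $1-q^s$ is a unit of $\bA$ for every integer $s\neq0$. Let $\cD_K$ be the set of additive characters $\psi$ of $K$ which are trivial on $\cM$ and nontrivial on $\cO$. For $h\in K$ and $e\in\RF_N$, the expression $h+e/N$ denotes the coset
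\[
\{t\in K\mid N(t-h)\in\cO,\ \res_N(N(t-h))=e\}
\]
of $\cM$. Thus $\psi(h+e/N)$ is well defined.

A \emph{term} on a definable set $X$ is a function of $K\in\Loc$, $\psi\in\cD_K$ and $x\in X_K$ of the form
\begin{equation}\label{term}
a(q)\,q^{\beta(x)}\,\alpha_1(x)\cdots\alpha_r(x)\sum_{\xi\in I_x}\psi\Big(h(x,\xi)+\frac{e(x,\xi)}N\Big).
\end{equation}
Here $a\in\bA$ and $r\ge0$, the functions $\beta,\alpha_j:X\to\VG$ are definable, $I\subset X\times R$ is definable for some residue space $R$, and $h:I\to\VF$ and $e:I\to\RF_N$ are definable.

\subsection{The two classes}
The class $\cCexp(X)$ consists of the finite sums of terms. The class $\cC(X)$ consists of the finite sums of terms with $h=0$ and $e=0$; it is the ring generated by $\bA$ and the functions $\alpha$, $q^\beta$ and $\#I_x$. These are the classes of \cite[Section 3]{CH}, since a further factor $\#I'_x$ in (\ref{term}) is absorbed by replacing $I_x$ with $I_x\times I'_x$.

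From now on $\cE$ denotes either of the two classes, the same one throughout a statement. It is immediate that $\cE$ is stable under sums, multiplication by functions in $\cC$, composition with definable maps, and extension by zero from a definable subset. In particular we may work piecewise on a finite definable partition.

\section{Integration}\label{sec:int}

This section uses Propositions \ref{shift} and \ref{center}. Their proofs depend only on Section \ref{sec:def} and on Theorem \ref{QE}, and may be read first.

\subsection{The theorem}
We give $K$ the Haar measure for which $\cO$ has volume $1$. We give $\VG$ and the $\RF_n$ the counting measure, and products the product measure. By Theorem \ref{QE}, definable sets and their fibers are Borel, so all functions below are measurable.

\begin{thm}[Stability under integration]\label{main}
Let $X$, $Y$ and $W\subset X\times Y$ be definable and let $f\in\cCexp(W)$. There is $g\in\cCexp(X)$ such that
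\[
g_{K,\psi}(x)=\int_{W_{K,x}}f_{K,\psi}(x,y)\,dy
\]
for all $K\in\Loc$, $\psi\in\cD_K$ and $x\in X_K$ for which $f_{K,\psi}(x,\cdot)$ is integrable on $W_{K,x}$. If $f\in\cC(W)$, one can choose $g\in\cC(X)$.
\end{thm}

\begin{proof}
After extending $f$ by zero, we may assume that $Y$ is a product of sorts and $W=X\times Y$. Suppose the theorem holds for $Y'$ and for $Y''$, over every base, and let $Y=Y'\times Y''$. Integration over $Y''$ gives a function $g'$ on $X\times Y'$. If $f(x,\cdot)$ is integrable on $Y$, then by Fubini's theorem $g'(x,\cdot)$ equals the inner integral almost everywhere. Hence $g'(x,\cdot)$ is integrable and has the same integral as $f(x,\cdot)$, and we apply the theorem to $g'$.

So we may assume that $Y$ is a single sort. The case $\RF_n$ is Lemma \ref{RFsum}, the case $\VG$ is Proposition \ref{VGsum}, and the case $\VF$ is given by Propositions \ref{linear} and \ref{phase}.
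\end{proof}

Multiplying a term by $\psi(y\cdot z)$ only changes its function $h$. So the theorem also gives stability of $\cCexp$ under Fourier transformation, as in \cite[Corollary 4.3.1]{CH}.

\subsection{Sums over residue rings and over thin sets}

\begin{lem}\label{cover}
Let $A\subset X\times\VG$ be definable and thin. There are $N$ and definable functions $a_1,\dots,a_r:X\to\VG$ such that the intervals $[a_i(x),a_i(x)+\ord N]$ are pairwise disjoint and cover $A_x$.
\end{lem}

\begin{proof}
Take $r,N$ as in the definition of thinness. Let $a_1=\min A_x$, or $a_1=0$ if $A_x$ is empty. Let $a_{i+1}$ be the least element of $A_x$ exceeding $a_i+\ord N$, or $a_i+\ord N+1$ if there is none. If a point of $A_x$ were left uncovered, then $A_x$ would contain $r+1$ points at mutual distances greater than $\ord N$, which is impossible.
\end{proof}

The next lemma needs a proof because the functions $\beta$ and $\alpha_j$ of a term may depend on the new summation variable.

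\begin{lem}\label{RFsum}
Let $R$ be a residue space and $f\in\cE(X\times R)$. Then $x\mapsto\sum_{\zeta\in R}f(x,\zeta)$ lies in $\cE(X)$.
\end{lem}

\begin{proof}
We may assume that $f$ is a term. Let $\alpha$ be one of its functions $\beta,\alpha_j$. The set of all $(x,\alpha(x,\zeta))$ is definable, and it is thin by Proposition \ref{shift}(1). By Lemma \ref{cover}, after a finite definable partition of $X\times R$, we can write each such $\alpha$ as
\[
\alpha(x,\zeta)=a_0(x)+\tau(x,\zeta),\qquad 0\le\tau\le\ord n,
\]
with $a_0$ definable and $n$ a fixed integer. Both $\tau$ and $q^\tau$ count the points of a definable subset of $\RF_n$:
\[
\tau=\#\{\cross_n(j)\mid 0\le j<\tau\},\qquad
q^\tau=\#\{\eta\in\RF_n\mid \eta\cdot\cross_n(\tau)=0\}.
\]
Expand the product, and absorb these counts and the characteristic function of the piece into the set $I$. Then $f$ becomes a sum of terms whose functions $\beta,\alpha_j$ depend only on $x$. Summing such a term over $\zeta$ just adds $\zeta$ to the variables $\xi$ in (\ref{term}).
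\end{proof}

\begin{lem}\label{thinsum}
Let $A\subset X\times\VG$ be definable and thin, and let $f\in\cE(A)$. Then $x\mapsto\sum_{y\in A_x}f(x,y)$ lies in $\cE(X)$.
\end{lem}

\begin{proof}
On the $i$-th interval of Lemma \ref{cover}, the map $y\mapsto\cross_N(y-a_i(x))$ is a definable injection into $\RF_N$. Transport $f$ along it, extend by zero, and apply Lemma \ref{RFsum}.
\end{proof}

\subsection{Sums over the value group}

\begin{prop}\label{VGsum}
For $f\in\cE(X\times\VG)$ there is $g\in\cE(X)$ such that $g(x)=\sum_{y\in\ZZ}f(x,y)$ whenever this series converges absolutely.
\end{prop}

\begin{proof}
\emph{A recurrence.} Write $f$ as a sum of terms. Choose $D$ so that Proposition \ref{shift}(2) applies to all their functions $\beta,\alpha_j$, and Proposition \ref{shift}(3) to all their triples $(I,h,e)$. Let $E\subset\ZZ$ be a finite set containing $0$ and all the slopes supplied by part (2). Let $m$ exceed the number of factors $\alpha_j$ in each term. Put
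\[
\Pi(T)=\prod_{s\in E}(T-q^s)^m=(T-1)^m\,\Pi_0(T),\qquad k=\deg\Pi .
\]
Then $\Pi_0(1)$ is a unit of $\bA$. Let $\sigma$ be the shift $(\sigma u)(y)=u(y+D)$ on functions of $y$. The function $\Pi(\sigma)f$ lies in $\cE(X\times\VG)$.

Let $A$ be the set of $(x,y)$ at which one of the conclusions of Proposition \ref{shift}(2) or (3) fails, for these $D$, $E$ and $k$. This set is thin. It is also definable, since those conclusions are first order conditions on $(x,y)$.

Let $(x,y)\notin A$. Along the points $y+jD$ with $0\le j\le k$, the character sum in each term is constant, and $\beta$ and the $\alpha_i$ are affine in $j$ with slopes in $E$. So the term has the form $P(j)q^{sj}$, with $s\in E$ and $P$ a complex polynomial of degree less than $m$. The operator $(\sigma-q^s)^m$ annihilates such a sequence. Since $(\Pi(\sigma)f)(x,y)$ involves only the values at these $k+1$ points, we obtain
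\[
\Pi(\sigma)f=0\quad\text{outside }A.
\]

\emph{Summation by parts.} Put $w_i(y)=\binom{-\lfloor y/D\rfloor}{i}$, where $\binom vi=v(v-1)\cdots(v-i+1)/i!$. Then $w_0=1$ and $w_i(y-D)-w_i(y)=w_{i-1}(y)$. We claim that, whenever $f(x,\cdot)$ is absolutely summable,
\begin{equation}\label{formula}
\sum_{y\in\ZZ}f(x,y)=\frac1{\Pi_0(1)}\sum_{y\in A_x}w_m(y)\,(\Pi(\sigma)f)(x,y).
\end{equation}
Indeed, $u=\Pi_0(\sigma)f(x,\cdot)$ is absolutely summable, with sum $\Pi_0(1)\sum_yf(x,y)$, and $(\sigma-1)^mu$ is supported on the finite set $A_x$. If $v$ is absolutely summable and $(\sigma-1)v$ has finite support, then $v$ has finite support: it is eventually periodic and tends to zero in both directions. Applying this $m$ times shows that $u$ has finite support. We may therefore sum by parts $m$ times, which gives
\[
\sum_y w_m(y)\,((\sigma-1)^mu)(y)=\sum_y u(y).
\]
This proves (\ref{formula}).

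Finally, $w_m\in\cC(\VG)$. To see this, write $-\lfloor y/D\rfloor=m!\,b+\rho$ with $0\le\rho<m!$. For each fixed $\rho$, the expression $\binom{m!\,b+\rho}{m}$ is a polynomial with integer coefficients in the definable function $b$. By Lemma \ref{thinsum}, the right side of (\ref{formula}) therefore defines a function $g\in\cE(X)$.
\end{proof}

\subsection{Integrals over the valued field}

\begin{lem}\label{finsum}
Let $C\subset X\times\VF$ be definable with $\#C_x\le d$ for all $x$, and let $f\in\cE(C)$. Then $x\mapsto\sum_{c\in C_x}f(x,c)$ lies in $\cE(X)$.
\end{lem}

\begin{proof}
We use induction on $d$. After partitioning $X$, we may assume that $\#C_x=d$ for all $x$. The case $d=0$ is trivial, and for $d=1$ we compose $f$ with a definable function.

Let $d\ge2$ and let $\mu(x)$ be the mean of $C_x$. The map $c\mapsto\rv_d(c-\mu)$ is not constant on $C_x$. Otherwise there would be $u\ne0$ such that $c-\mu=u(1+d\varepsilon_c)$ with $\varepsilon_c\in\cM$ for all $c\in C_x$. Summing over $c$ would give $0=du(1+\sum_c\varepsilon_c)$, which is false.

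So the fibers of this map have fewer than $d$ points. By induction, the sum of $f$ over a fiber is a function in $\cE(X\times\VG\times\RF_d)$, with finite support for each $x$. Sum it by Lemma \ref{RFsum} and Proposition \ref{VGsum}.
\end{proof}

\begin{prop}\label{linear}
For $G\in\cC(X\times\VF)$ there are $g_0\in\cC(X)$ and $g_1\in\cCexp(X)$ such that
\[
g_0(x)=\int_KG(x,t)\,dt,\qquad g_1(x)=\int_KG(x,t)\psi(t)\,dt
\]
whenever $G(x,\cdot)$ is integrable.
\end{prop}

\begin{proof}
Write $G$ as a sum of terms with $h=0$ and $e=0$. Apply Proposition \ref{center} to their sets $I$ and to the graphs of their functions $\beta,\alpha_j$. This gives $U$, $c$ and $N$. Define $\theta$ on $U$ by
\[
\theta(x,t)=\big(x,\ c(x,t),\ \rv_N(t-c(x,t))\big),
\]
and let $V$ be its image. The fiber of $\theta$ over $(x,c,\gamma,\eta)\in V$ is contained in the ball
\[
B=\{t\in K\mid\rv_N(t-c)=(\gamma,\eta)\}.
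\]
By (\ref{rv}) and Proposition \ref{center}(2), the fiber is all of $B$, and the sets $I$ and functions $\beta,\alpha_j$ are constant on it. They therefore descend to definable sets and functions over $V$. Thus $G=\bar G\circ\theta$ on $U$, for some $\bar G\in\cC(V)$.

The ball $B$ is a coset of $\varpi^\gamma N\cM$, so its volume is $q^{-\gamma-\ord N-1}$. If $\gamma+\ord N<0$, then $B$ is a union of cosets of $\cO$, and $\int_B\psi=0$. If $\gamma+\ord N\ge0$, then $e=\res_N(N(t-c))$ is defined for $t\in B$ and is independent of $t$. It is then a definable function of $(x,c,\gamma,\eta)$, and
\[
\int_B\psi(t)\,dt=q^{-\gamma-\ord N-1}\,\psi(c+e/N).
\]
Hence $\int_BG$ lies in $\cC(V)$ and $\int_BG\psi$ lies in $\cCexp(V)$.

For fixed $x$ the balls $B$ partition $U_x$, whose complement is finite. If $G(x,\cdot)$ is integrable, the two integrals over $K$ are thus the absolutely convergent sums of these functions over $V_x$. We extend by zero and sum over $\eta$ by Lemma \ref{RFsum}, then over $\gamma$ by Proposition \ref{VGsum}, and then over the boundedly many values of $c$ by Lemma \ref{finsum}.
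\end{proof}

\begin{prop}\label{phase}
For $f\in\cCexp(X\times\VF)$ there is $g\in\cCexp(X)$ such that $g(x)=\int_Kf(x,y)\,dy$ whenever $f(x,\cdot)$ is integrable.
\end{prop}

\begin{proof}
Write $f=\sum_if_i\sum_{\xi\in I_{i,x,y}}\psi(h_i+e_i/N_i)$ with $f_i\in\cC(X\times\VF)$, and put
\[
F(x,y,t)=q\sum_if_i(x,y)\cdot\#\{\xi\in I_{i,x,y}\mid t\in h_i+e_i/N_i\}.
\]
Then $F\in\cC(X\times\VF^2)$. Each coset $h_i+e_i/N_i$ has volume $q^{-1}$, so
\[
f(x,y)=\int_KF(x,y,t)\psi(t)\,dt .
\]

We truncate in order to apply Fubini's theorem. Let $\lambda(x,y)$ be the maximum of $0$, of $-\ord y$, and of the absolute values at $(x,y)$ of all the functions $\beta,\alpha_j$ occurring in the $f_i$. This is a definable function to $\VG$. For $\nu\in\ZZ$, let $F_\nu$ be $F$ multiplied by the characteristic function of $\{\lambda=\nu\}$.

Fix $K$, $x$ and $\nu$. The set $\{y\mid\lambda(x,y)=\nu\}$ is bounded, and each $f_i(x,\cdot)$ is bounded on it. Also $\#I_{i,x,y}$ is bounded in $y$. Hence $F_\nu(x,\cdot,\cdot)$ is integrable on $K^2$, and it is integrable in $y$ for every $t$.

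By Proposition \ref{linear}, over the base $X\times\VG\times\VF$, the function
\[
G(x,\nu,t)=\int_KF_\nu(x,y,t)\,dy
\]
is of class $\cC$. It is integrable in $t$. By the same proposition and Fubini's theorem, the function
\[
J(x,\nu)=\int_KG(x,\nu,t)\psi(t)\,dt=\int_{\lambda(x,y)=\nu}f(x,y)\,dy
\]
is of class $\cCexp$. If $f(x,\cdot)$ is integrable, then $\sum_\nu J(x,\nu)$ converges absolutely to its integral. Proposition \ref{VGsum} now provides $g$.
\end{proof}

\section{Definable sets in the value group and in the valued field}\label{sec:one}

\subsection{Quantifier elimination and a back-and-forth argument}
An \emph{auxiliary formula} is a first order formula in the sorts $\VG$ and $\RF_n$, built from $+,-,0,<$ on $\VG$, the ring operations on the $\RF_n$, and the maps $\res_{m,n}$ and $\cross_n$. It may contain quantifiers over all these sorts. The following is the result that we quote.

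\begin{thm}[Elimination of valued field quantifiers]\label{QE}
Let $S\subset\VF^a\times R\times\VG^b$ be definable. There are $N\ge1$, polynomials $P_1,\dots,P_l$ over $\ZZ$ in $a$ variables, and an auxiliary formula $\Phi$ such that, for all $K\in\Loc$,
\[
(u,\xi,z)\in S_K\quad\Longleftrightarrow\quad\Phi\big(\rv_N(P_1(u)),\dots,\rv_N(P_l(u)),\xi,z\big).
\]
\end{thm}

This is Basarab's theorem \cite{Bas}, valid for all henselian valued fields of characteristic zero, in its version with angular components \cite[Theorem 1.4 and Proposition 1.8]{Rid}. It is also the starting point of \cite{CH}, where it is recalled as Theorem 5.1.1. The further symbols which these references use on the sorts $\VG$ and $\RF_n$ are definable by auxiliary formulas. Moreover $\res_n(u)=\ac_n(u)\cross_n(\ord u)$ for nonzero $u\in\cO$, and the value $+\infty$ is removed by a case distinction.

Say that two integers \emph{agree up to} $L$ if they are equal, or both $\ge L$, or both $\le-L$. An \emph{$n$-form} is a linear form whose coefficients are integers in $[-n,n]$. For $z,z'\in\ZZ^b$, write $z\sim_nz'$ if $z\equiv z'\bmod n$ and if $\ell(z)$ and $\ell(z')$ agree up to $L_n$ for every $n$-form $\ell$. If $n\mid m$, then $z\sim_mz'$ implies $z\sim_nz'$.

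\begin{lem}\label{game}
For every auxiliary formula $\Phi(\xi,z)$ there is $n$ such that, for all $K$ and all values of the residue ring variables $\xi$, the relation $z\sim_nz'$ implies $\Phi(\xi,z)\Leftrightarrow\Phi(\xi,z')$.
\end{lem}

\begin{proof}
We use induction on $\Phi$. An atomic formula either compares a linear form in $z$ with $0$, or involves $z$ only through expressions $\cross_k(\ell(z))$. Since $\cross_k$ vanishes outside $[0,\ord k]$, we can take any $n$ which bounds the coefficients and is divisible by these $k$. For Boolean combinations take a common multiple. For a quantifier over a residue ring keep the same $n$.

For a quantifier over $\VG$, given $n$, put $a=n!$ and $m=3an$. It suffices to show that if $z\sim_mz'$ and $y\in\ZZ$, then $(z,y)\sim_n(z',y')$ for some $y'\in\ZZ$. Put $H=aL_n$ and $D=an$, so that $D\le H$ and $3H\le L_m$.

The $n$-forms not involving $y$ are taken care of by $z\sim_nz'$. Any other $n$-form $b'y+\ell(z)$, when multiplied by the integer $a/b'$, becomes $ay-\pi(z)$ for an $an$-form $\pi$. So it is enough to find $u'\equiv ay\bmod D$ such that $ay-\pi(z)$ and $u'-\pi(z')$ agree up to $H$ for all $an$-forms $\pi$. Then $y'=u'/a$ is as required.

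Start with $u=ay$. As long as $|u-\pi(z)|>2H$ for all $\pi$, move $u$ by $D$ towards $0$. The old and new values of each $u-\pi(z)$ agree up to $H$. Since $\pi=0$ is among the forms, this process stops, at some $u\equiv ay\bmod D$ for which $v=u-\pi_0(z)$ satisfies $|v|\le2H$ for some $\pi_0$. Put $u'=v+\pi_0(z')$. Then $u'\equiv u\bmod D$, since $z\equiv z'\bmod D$. For every $\pi$,
\[
u-\pi(z)=v+(\pi_0-\pi)(z),\qquad u'-\pi(z')=v+(\pi_0-\pi)(z').
\]
As $\pi_0-\pi$ is an $m$-form, the second summands agree up to $3H$. So the sums agree up to $H$.
\end{proof}

\begin{cor}\label{wall}
Let $S\subset X\times R\times\VG^b$ be definable, with $R$ a residue space. There are $n$ and finitely many definable functions $c_i:X\to\VG$ with the following property. If $v\in n\ZZ^b$ and exactly one of $(x,\xi,y)$ and $(x,\xi,y+v)$ lies in $S$, then for some $n$-form $\ell$ and some $i$,
\[
\ell(v)\ne0\qquad\text{and}\qquad|\ell(y)+c_i(x)|<L_n+|\ell(v)|.
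\]
\end{cor}

\begin{proof}
Describe $S$ as in Theorem \ref{QE}, and apply Lemma \ref{game} to $\Phi$ to get $n$. Let $z(x)$ list the $\VG$-coordinates of $x$ and of the $\rv_N(P_j(x))$. Let the $c_i(x)$ be the values of all $n$-forms at $z(x)$. If there were no $\ell$ and $i$ as stated, we would have $(z(x),y)\sim_n(z(x),y+v)$, contradicting the lemma.
\end{proof}

\subsection{Shifting a value group variable}

\begin{prop}\label{shift}
Let $X$ be definable and let $R$ be a residue space.
\begin{enumerate}
\item If $\alpha:X\times R\to\VG$ is definable, then the set of all $(x,\alpha(x,\xi))$ is thin.
\item Let $\alpha:X\times\VG\to\VG$ be definable. For every sufficiently divisible $D\ge1$ there is a finite set $E\subset\ZZ$ such that the following holds for each $k$. For all $(x,y)$ outside a thin set, there is $s\in E$ with
\[
\alpha(x,y+jD)=\alpha(x,y)+js\qquad(0\le j\le k).
\]
\item Let $I\subset X\times\VG\times R$, $h:I\to\VF$ and $e:I\to\RF_N$ be definable. For every sufficiently divisible $D\ge1$ and each $k$, the following holds for all $(x,y)$ outside a thin set. The set $I_{x,y+jD}$, and the functions $h(x,y+jD,\cdot)$ and $e(x,y+jD,\cdot)$ on it, are the same for all $0\le j\le k$.
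\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Corollary \ref{wall} to the graph of $\alpha$. If $w=\alpha(x,\xi)$, then $(x,\xi,w+n)$ is not on the graph. Hence $|bw+c_i(x)|<L_n+n^2$ for some $i$ and some integer $b$ with $0<|b|\le n$. So $w$ lies within $O(L_n)$ of one of the boundedly many numbers $-c_i(x)/b$.

(2) Apply Corollary \ref{wall} to the graph of $\alpha$ in $X\times\VG^2$. Let $D$ be a multiple of $n\cdot n!$ and let $E=\ZZ\cap[-nD,nD]$. Fix $(x,y)$ and put $w=\alpha(x,y)$. Translation by $(0,n)$ leaves the graph. So there are $i$ and an $n$-form $\ell(y,w)=by+b'w$ with $b'\ne0$ such that
\[
|\ell(y,w)+c_i(x)|<L_n+n^2 .
\]
Put $s=-Db/b'$. Then $s\in E$, $(D,s)\in n\ZZ^2$ and $\ell(D,s)=0$.

Suppose that $(y,w)+j(D,s)$ is off the graph for some $j$ with $0\le j\le k$. Then there are $i'$ and an $n$-form $\ell'$ with $\ell'(D,s)\ne0$ such that
\[
|\ell'(y,w)+c_{i'}(x)|<L_n+2kn^2D .
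\]
The forms $\ell$ and $\ell'$ are linearly independent. By Cramer's rule, the two inequalities place $y$ within $O(L_n)$ of a number determined by $\ell$, $\ell'$, $c_i(x)$ and $c_{i'}(x)$. For given $x$ there are boundedly many such numbers, so the exceptional pairs $(x,y)$ form a thin set.

(3) Let $S\subset(X\times\VF)\times(R\times\RF_N)\times\VG$ consist of the tuples $(x,t,\xi,\eta,y)$ with $(x,y,\xi)\in I$, $t=h(x,y,\xi)$ and $\eta=e(x,y,\xi)$. Describe $S$ as in Theorem \ref{QE}, with polynomials $P_i(x,t)$ and an integer $N_0$.

We first show that $h(x,\cdot,\cdot)$ takes boundedly many values. Suppose that $t=h(x,y,\xi)$ is not a root of any nonzero $P_i(x,\cdot)$. Then all the $\rv_{N_0}(P_i(x,\cdot))$ are constant near $t$. So every $t'$ near $t$ equals $h(x,y,\xi)$ as well, which is absurd. Thus all values are among these roots.

Now apply Corollary \ref{wall} to $S$, over $X\times\VF$, and let $D$ be a multiple of $n$. Suppose that the conclusion fails at $(x,y)$. Then membership in $S$ changes between $y$ and $y+jD$, for some $0\le j\le k$, some $(\xi,\eta)$, and some value $t$ of $h(x,\cdot,\cdot)$. Hence $|by+c_i(x,t)|<L_n+nkD$ for some $i$ and some integer $b$ with $0<|b|\le n$. For given $x$ there are boundedly many choices of $t$, $i$ and $b$, so the exceptional set is thin.
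\end{proof}

\subsection{Centers}

\begin{prop}\label{center}
Let finitely many definable sets $S\subset X\times\VF\times Z$ be given, where $Z$ is a product of sorts $\VG$ and $\RF_n$ which may depend on $S$. There are an integer $N\ge1$, a definable set $U\subset X\times\VF$ with each $K\setminus U_x$ finite, and a definable function $c:U\to\VF$ with the following properties.
\begin{enumerate}
\item The function $c(x,\cdot)$ takes boundedly many values, and $c(x,t)\ne t$ on $U$.
\item For $(x,t)\in U$, every $t'\in K$ with $|t'-t|<|N|\,|t-c(x,t)|$ lies in $U_x$ and satisfies $c(x,t')=c(x,t)$ and $S_{x,t'}=S_{x,t}$ for all the given $S$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{QE} there are polynomials $P_i(x,T)$ and an integer $N_0$ such that, for fixed $x$, the fibers $S_{x,t}$ depend only on the $\rv_{N_0}(P_i(x,t))$. Let $P\in K[T]$ be the product of $T$ and of those $P_i(x,T)$ which are not the zero polynomial. Its coefficients are definable functions of $x$, and $1\le\deg P\le d$ for some fixed $d$. Put $N=d!\,N_0$. Extend the absolute value to an algebraic closure of $K$.

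For $t\in K$ with $P(t)\ne0$, let $\delta>0$ be the least distance from $t$ to a root of $P$. Let $r_1,\dots,r_k$ be the roots at distance $\delta$ from $t$, listed with multiplicity, and put
\[
Q=\prod_{j=1}^k(T-r_j),\qquad c(x,t)=\frac{r_1+\dots+r_k}k .
\]
The absolute Galois group of $K$ acts by isometries and fixes $t$. So $Q\in K[T]$ and $c(x,t)\in K$.

A monic divisor $Q'$ of $P$ of positive degree satisfies $|Q'(t)|^{1/\deg Q'}\ge\delta$, with equality exactly when $Q'$ divides $Q$. Thus $Q$ is the divisor of largest degree among the monic divisors in $K[T]$ which minimize this quantity. Degrees being bounded by $d$, this description is first order, and so $c$ is definable. Since $P$ has at most $2^d$ monic divisors, $c(x,\cdot)$ takes at most $2^d$ values. Let $U$ be given by $P(t)\ne0$ and $c(x,t)\ne t$. Its fibers are cofinite, and (1) holds.

For (2), the ultrametric inequality gives $|t-c(x,t)|\le\delta/|k|\le\delta/|d!|$. So any $t'$ as in (2) satisfies $|t'-t|<|N_0|\,\delta$, and therefore
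\[
\Big|\frac{t'-r}{t-r}-1\Big|<|N_0|\le1\qquad\text{for every root $r$ of $P$.}
\]
In particular $|t'-r|=|t-r|$ for every root $r$. Hence $P(t')\neq0$, the points $t$ and $t'$ have the same nearest roots, and $c(x,t')=c(x,t)$. Also $t'\ne c(x,t)$, because $|t'-t|<|t-c(x,t)|$. So $t'\in U_x$.

Finally, multiplying the quotients $(t'-r)/(t-r)$ over the roots of a nonzero $P_i(x,\cdot)$ gives $|P_i(x,t')/P_i(x,t)-1|<|N_0|$. By (\ref{rv}), the values $\rv_{N_0}(P_i(x,\cdot))$ at $t$ and at $t'$ coincide for all $i$. Hence $S_{x,t'}=S_{x,t}$.
\end{proof}

\end{document}
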